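\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\tr}{tr}

\title{Global Boundedness without Symmetry and Finite-Time Blow-up
for a Keller--Segel System with Singular Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the parabolic--elliptic Keller--Segel system with
sensitivity $\chi/v$ in arbitrary smooth bounded domains of $\R^n$. We
prove that all solutions are global and bounded when $n=3$ and
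$\chi\le7/2$, and when $n=4$ and $\chi<2+\varepsilon$ for some
$\varepsilon>0$. In these dimensions, boundedness thus holds throughout
the conjectured range $\chi<n/(n-2)$, and $n/(n-2)$ is not the critical
value. The known range is also enlarged for every $n\ge5$. For diffusivity
$(1+u)^{m-1}$ and sensitivity $\chi/v^k$ with $0<k\le1$, we show that
$m=1+(1-k)(n-2)/n$ separates boundedness from finite-time blow-up.
\end{abstract}

\section{Introduction and main results}

According to the Weber--Fechner law, cells respond to relative changes of
a stimulus. This led Keller and Segel \cite{KS} to a chemotactic
sensitivity inversely proportional to the signal. Allowing also for
nonlinear diffusion, we study the problem
\begin{equation}\label{sys}
\left\{
\begin{aligned}
 u_t&=\nabla\!\cdot\!\bigl((1+u)^{m-1}\nabla u\bigr)
      -\chi\nabla\!\cdot\!\Bigl(\frac u{v^k}\nabla v\Bigr),
      &&x\in\Om,\ t>0,\\
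 0&=\Delta v-v+u, &&x\in\Om,\ t>0,\\
 \partial_\nu u&=\partial_\nu v=0, &&x\in\partial\Om,\ t>0,\\
 u(x,0)&=u_0(x), &&x\in\Om,
\end{aligned}
\right.
\end{equation}
where $\Om\subset\R^n$ is a smooth bounded domain. The unknowns are the
cell density $u$ and the signal concentration $v$. The case $m=k=1$ is the
classical logarithmic system.

For the logarithmic system, no blow-up occurs when $n=2$
\cite{NS,FS16}. For $n\ge3$, Nagai and Senba \cite{NS} showed that radial
solutions are global if $\chi<2/(n-2)$ and can blow up if
$\chi>2n/(n-2)$. Without symmetry, global existence and boundedness were
proved for $\chi<2/n$ in \cite{Biler,FWY}. Kurt \cite{Kurt} raised this
bound by an amount of order $n^{-2}$, to about $0.72$ when $n=3$; see
\cite{Le25} for a recent account. The threshold has been conjectured to be
$n/(n-2)$; see Fujie and Senba \cite{FS18}, who obtained boundedness below
this value for a fully parabolic system with a rapidly relaxing cell
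equation. For \eqref{sys}, Black \cite{Black} constructed generalized
solutions when $\chi<n/(n-2)$, which leaves open whether classical
solutions can blow up in that range. We answer this question for $n=3$ and
$n=4$. We also find the critical diffusion exponent of \eqref{sys}. The
existence of such an exponent was asked about by Le \cite{Le26} in a study
of the fully parabolic system.

Our blow-up proof uses an idea of Bai, Li and Liu \cite[Section~5]{BLL}. To
control a gradient term in a chemotaxis--May--Nowak system, they multiply
the equation by a negative power of its unknown. Integration by parts then
creates a term of favorable sign with a higher power of the gradient. They
apply this to the radial mass function in order to prove blow-up. A similar
term arises when we test the signal equation with a multiplier depending on $u$, $v$ and
$|\nabla v|$, in order to prove boundedness without symmetry.

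Throughout, $n\ge3$, $\chi>0$, $m>0$, $0<k\le1$, and
\begin{equation}\label{data}
 u_0\in W^{1,\infty}(\Om),\qquad u_0\ge0,\qquad \mu:=\io u_0>0.
\end{equation}
We call a solution \emph{global and bounded} if it exists for all $t>0$ and
\[
 \sup_{t>0}\bigl(\|u(\cdot,t)\|_{L^\infty(\Om)}
 +\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\bigr)<\infty.
\]
Set
\[
 \chi_3=\frac72,\qquad \chi_4=2,\qquad
 \chi_n=\frac2n\cdot\frac{\sqrt{n+2}+1}{\sqrt{n+2}-1}\quad(n\ge5),
 \qquad m_*=1+\frac{(1-k)(n-2)}n.
\]
We prove three theorems, the first of which is the principal one.

\begin{theorem}\label{thm:log}
Let $m=k=1$. There is a number $\chi_n^*>\chi_n$, depending only on $n$,
with the following property. If $0<\chi<\chi_n^*$, then in every smooth
bounded domain $\Om\subset\R^n$ and for every $u_0$ satisfying
\eqref{data}, the solution of \eqref{sys} is global and bounded.
\end{theorem}

\begin{theorem}\label{thm:bdd}
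Let $m>m_*$ and $\chi>0$. Then in every smooth bounded domain
$\Om\subset\R^n$ and for every $u_0$ satisfying \eqref{data}, the solution
of \eqref{sys} is global and bounded.
\end{theorem}

\begin{theorem}\label{thm:blow}
Let $\Om=B_R(0)$ and $\mu>0$. Assume either that $0<m<m_*$, or that
$m=m_*$ and $\chi\mu^{2(1-k)/n}$ exceeds a constant depending only on $n$,
$k$ and $R$. Then there is a smooth radial $u_0$ satisfying \eqref{data}
whose solution has a finite maximal existence time $\Tmax$, and
\[
 \limsup_{t\nearrow\Tmax}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty.
\]
\end{theorem}

\begin{remark}
For $n=3,4$ we have $\chi_n^*>n/(n-2)$. In these dimensions
Theorem~\ref{thm:log} proves the boundedness part of the conjecture and
disproves its blow-up part. For every $n\ge3$ we have $\chi_n>2/(n-2)$, so
the theorem also goes beyond the radial range of \cite{NS}. We do not
determine the optimal value of $\chi_n^*$, and for $n\ge5$ we do not reach
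$n/(n-2)$. The case $m=1$ of Theorem~\ref{thm:blow} goes back to
\cite{NS}. As $k\to0$, $m_*$ tends to the exponent $2-2/n$ known for
constant sensitivity \cite{CW}.
\end{remark}

Section~\ref{sec:pre} recalls the local theory and some standard
inequalities. In Section~\ref{sec:log} we establish a functional
inequality for the Neumann problem and deduce Theorem~\ref{thm:log}.
Sections~\ref{sec:bdd} and~\ref{sec:blow} treat the two sides of the
exponent $m_*$.

\section{Preliminaries}\label{sec:pre}

The letters $c$ and $C$ denote positive constants which are independent of
time and may change from line to line.

We begin with standard facts on the signal equation. For the lower bound,
see \cite{FWY}.

\begin{lemma}\label{lem:ell}
Let $u\in C^2(\overline\Om)$ be positive, and let $v$ solve
\begin{equation}\label{ell}
 -\Delta v+v=u\quad\text{in }\Om,\qquad
 \partial_\nu v=0\quad\text{on }\partial\Om.
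\end{equation}
Then $v\in C^3(\overline\Om)$ and $v\ge c\io u$, where $c=c(\Om)>0$.
Moreover, $\|v\|_{L^q}\le\|u\|_{L^q}$ and
$\|v\|_{W^{2,q}}\le C_q\|u\|_{L^q}$ for $1<q<\infty$.
\end{lemma}

Since mass is conserved, the lower bound keeps $v$ away from the
singularity of the sensitivity. The usual fixed point argument
\cite{CW,FWY} therefore gives the following.

\begin{lemma}\label{lem:local}
Assume \eqref{data}. Problem \eqref{sys} has a unique classical solution
on a maximal interval $[0,\Tmax)$, with
$u\in C^0(\overline\Om\times[0,\Tmax))\cap
C^{2,1}(\overline\Om\times(0,\Tmax))$. For $0<t<\Tmax$,
\[
 u>0\ \text{ in }\overline\Om,\qquad \io u=\mu,\qquad v\ge c\mu.
\]
If $\Tmax<\infty$, then
$\limsup_{t\nearrow\Tmax}\|u(\cdot,t)\|_{L^\infty}=\infty$. Radial data in
a ball give radial solutions.
\end{lemma}

\begin{lemma}\label{lem:moser}
If $\sup_{t<\Tmax}\|u(\cdot,t)\|_{L^q}<\infty$ for all large $q<\infty$,
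then the solution is global and bounded.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ell}, $v$ is bounded in $W^{1,\infty}(\Om)$. Hence
$uv^{-k}\nabla v$ is bounded in $L^q(\Om)$ for every finite $q$. The Moser
iteration of \cite[Lemma~A.1]{TW} turns these bounds on $u$ and on the
flux into an $L^\infty$ bound for $u$. Lemma~\ref{lem:local} then gives
$\Tmax=\infty$.
\end{proof}

The next lemma follows from the Sobolev inequality and interpolation of
$L^q$ between $L^1$ and $L^{nq/(n-2)}$.

\begin{lemma}\label{lem:sob}
Given $q>1$ and $L>0$, there are $c,\gamma>0$ such that every positive
$f\in C^1(\overline\Om)$ with $\io f\le L$ satisfies
\[
 \|f^{q/2}\|_{W^{1,2}}^2\ge c\|f\|_{L^{nq/(n-2)}}^q
 \qquad\text{and}\qquad
 \|f^{q/2}\|_{W^{1,2}}^2\ge c\Bigl(\io f^q\Bigr)^{1+\gamma}.
\]
\end{lemma}

To cover nonconvex domains, we use \cite[Lemma~4.2]{MS}.

\begin{lemma}\label{lem:bdry}
There is $C=C(\Om)$ such that $\partial_\nu|\nabla w|^2\le C|\nabla w|^2$
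on $\partial\Om$ for all $w\in C^2(\overline\Om)$ with $\partial_\nu w=0$.
\end{lemma}

\section{The logarithmic system: Global boundedness}\label{sec:log}

In this section $m=k=1$ and $p=n/2$. Testing the first equation with
$u^{p-1}$ gives
\begin{equation}\label{energy}
 \frac1{p(p-1)}\frac{\dd}{\dd t}\io u^p
 =-\io u^{p-2}|\nabla u|^2+\chi\io u^{p-1}\nabla u\cdot\nabla\log v.
\end{equation}
Theorem~\ref{thm:log} will follow from an inequality in which time plays
no role.

\begin{proposition}\label{prop:ineq}
There are $\chi_n^*>\chi_n$, depending only on $n$, and $C=C(\Om)$ such
that
\begin{equation}\label{ineq}
 \chi_n^*\io u^{p-1}\nabla u\cdot\nabla\log v
 \le\io u^{p-2}|\nabla u|^2+C\io u^p
\end{equation}
whenever $u\in C^2(\overline\Om)$ is positive and $v$ solves \eqref{ell}.
\end{proposition}

The classical bound $\chi<2/n$ comes from testing \eqref{ell} with
$u^p/v$. That argument cannot control $u^p|\nabla\log v|^2$ for larger
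$\chi$ in the region where $|\nabla v|^2/v$ is large compared with $u$.
We therefore include
$|\nabla v|^nv^{-p-1}$ in the multiplier. Differentiating the negative
power yields the positive term $|\nabla v|^{n+2}v^{-p-2}$, which dominates
in that region. A second derivative of $v$ appears as well, and we control
it by a Bochner-type identity. What remains is the positivity of one
polynomial.

The individual tools have well-known precedents. Gradient integrals
weighted by negative powers of the signal are used for consumption models
\cite{Win12}, and Bochner-type identities with gradient weights for the
$p$-Laplacian \cite{CM}. Combining integrations by parts with free
coefficients goes back at least to \cite{GS}, and the reduction to
polynomial positivity is in the spirit of \cite{JM}.

Until the end of the proof of Proposition~\ref{prop:ineq}, fix $u$ and $v$
as in its statement. Set
\[
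 w=2\sqrt v,\qquad g=|\nabla w|=\frac{|\nabla v|}{\sqrt v},\qquad
 A=\sqrt v\,D^2w,\qquad S=u+\frac12g^2.
\]
Let $e=\nabla w/g$ where $g>0$, and let $e$ be a fixed unit vector
elsewhere. The function $g$ is Lipschitz. It satisfies $\nabla g=D^2w\,e$
on $\{g>0\}$ and $\nabla g=0$ almost everywhere on $\{g=0\}$. Finally, put
\[
 h=e\cdot Ae-\tr A,\qquad \Lambda=n-\frac{n-2}{n-1}.
\]
Since $\sqrt v\,\Delta w=\Delta v-\frac12g^2$, equation \eqref{ell} shows
that
\begin{equation}\label{basic}
 \nabla\log v=\frac{g}{\sqrt v}\,e,\qquad
 \tr A=v-S,\qquad e\cdot Ae=h-S+v.
\end{equation}

We first record the identity produced by the negative power.

\begin{lemma}\label{lem:mult}
Let $F=F(u,g)=\sum_{j=0}^na_ju^{j/2}g^{n-j}$ with constants $a_j$, and let
$G=gF_g$. Then
\begin{equation}\label{mult}
 \io\frac{(u+g^2)F+(S-h)G}v
 =\io F_u\nabla u\cdot\nabla\log v+\io(F+G).
\end{equation}
\end{lemma}

\begin{proof}
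Testing \eqref{ell} with the Lipschitz function $F/v$ gives
\[
 \io\nabla F\cdot\nabla\log v-\io\frac{g^2F}v+\io F=\io\frac{uF}v.
\]
By \eqref{basic}, almost everywhere in $\Om$,
\[
 \nabla F\cdot\nabla\log v
 =F_u\nabla u\cdot\nabla\log v+\frac Gv\,e\cdot Ae
 =F_u\nabla u\cdot\nabla\log v+\frac{(h-S)G}v+G.
\]
Substitution proves \eqref{mult}.
\end{proof}

The quantity $h$ has no sign. The following estimate supplies a quadratic
term in $h$.

\begin{lemma}\label{lem:boch}
For each $\eta\in(0,1)$ there is $C_\eta=C(\eta,\Om)$ such that
\begin{equation}\label{boch}
 \io\frac{g^{n-2}}v\Bigl((\Lambda-\eta)h^2-nSh-\eta S^2\Bigr)
 \le C_\eta\io(g^n+v^p).
\end{equation}
\end{lemma}

\begin{proof}
The field $X=g^{n-2}(D^2w\,\nabla w-\Delta w\,\nabla w)$ is Lipschitz. With
$\sigma=e\cdot Ae$, we have almost everywhere
\[
 \nabla\cdot X=\frac{g^{n-2}}v\,B,\qquad
 B=|A|^2-(\tr A)^2+(n-2)\bigl(|Ae|^2-\sigma\tr A\bigr).
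\]
The trace of $A$ over $e^\perp$ equals $-h$. The Cauchy--Schwarz
inequality therefore gives
\[
 N:=|A|^2-\sigma^2-\frac{h^2}{n-1}\ge0.
\]
Using $|Ae|^2\ge\sigma^2$, $\tr A=\sigma-h$ and \eqref{basic}, we obtain
\begin{equation}\label{B}
 B\ge N+n\sigma h-\frac{n-2}{n-1}h^2=N+\Lambda h^2-nSh+nvh.
\end{equation}
We also have $|A|^2\le N+4(h^2+S^2+v^2)$.

On $\partial\Om$, $X\cdot\nu=\frac12g^{n-2}\partial_\nu g^2\le Cg^n$ by
Lemma~\ref{lem:bdry}. The trace embedding
$W^{1,1}(\Om)\hookrightarrow L^1(\partial\Om)$ and Young's inequality yield
\begin{align*}
 \io\frac{g^{n-2}}v\,B
 &\le C\io\bigl(g^n+g^{n-1}|D^2w|\bigr)
 \le\frac\eta8\io\frac{g^{n-2}}v|A|^2+C_\eta\io g^n\\
 &\le\io\frac{g^{n-2}}v\Bigl(N+\frac\eta2(h^2+S^2+v^2)\Bigr)
 +C_\eta\io g^n.
\end{align*}
We insert \eqref{B} and cancel the terms containing $N$. The inequalities
$nv|h|\le\frac\eta2h^2+C_\eta v^2$ and $g^{n-2}v\le g^n+v^p$ then give
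\eqref{boch}.
\end{proof}

We now choose the multiplier. Given a polynomial
$\phi(\xi)=\sum_{j=0}^na_j\xi^j$ and a number $\kappa>0$, set
$\psi=n\phi-\xi\phi'$ and
\begin{align}
 E_{\chi,\eta}(\xi)={}&(\xi^2+1)\phi+\bigl(\xi^2+\tfrac12\bigr)\psi
 -\frac{\bigl(\psi+n\kappa(\xi^2+\frac12)\bigr)^2}{4\kappa(\Lambda-\eta)}
 -\kappa\eta\bigl(\xi^2+\tfrac12\bigr)^2\notag\\
 &-\frac{\xi^{4-n}}4\Bigl(\chi\xi^{n-2}+\frac{\phi'}{2\xi}\Bigr)^2.
 \label{E}
\end{align}

\begin{lemma}\label{lem:poly}
For every $n\ge3$ there are $\phi$, $\kappa>0$, $\eta\in(0,1)$, $\delta>0$
and $\chi_n^*>\chi_n$, all depending only on $n$, such that $a_n>0$ and
$E_{\chi_n^*,\eta}\ge\delta$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
In each case below, $E_{\chi,\eta}$ is a polynomial of degree at most
$n+2$ whose coefficients depend continuously on $(\chi,\eta)$. We show
that $E:=E_{\chi_n,0}$ has degree exactly $n+2$ and is positive on
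$[0,\infty)$. Then $E\ge2\delta(1+\xi^{n+2})$ for some $\delta>0$. It
follows that $E_{\chi,\eta}\ge\delta(1+\xi^{n+2})$ for $(\chi,\eta)$ near
$(\chi_n,0)$, which proves the lemma.

\medskip
\noindent\textbullet\ The case $n=3$.

Here $\Lambda=5/2$. Take $\kappa=6$ and
\[
 \phi=9+4\xi^2+\tfrac13\xi^3,\qquad\text{so that}\quad\psi=27+4\xi^2.
\]
Then
\[
 E=\tfrac{45}2+42\xi^2+\tfrac13\xi^3+8\xi^4+\tfrac13\xi^5
 -\tfrac1{60}(36+22\xi^2)^2-4\xi(1+\xi)^2,
\]
and hence
\begin{align*}
 30E&=10\xi^5-2\xi^4-110\xi^3+228\xi^2-120\xi+27\\
 &=(10\xi+35)\bigl(\xi^2-2\xi+\tfrac12\bigr)^2
 +\xi^2(3\xi^2-20\xi+34)
 +\bigl(39\xi^2-\tfrac{105}2\xi+\tfrac{73}4\bigr).
\end{align*}
The last two quadratics have discriminants $-8$ and $-363/4$. Thus $E>0$
on $[0,\infty)$.

\medskip
\noindent\textbullet\ The case $n=4$.

Here $\Lambda=10/3$. Take $\kappa=3$ and
\[
 \phi=\tfrac72+\tfrac54\xi^2+\xi^3+\tfrac1{20}\xi^4,
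 \qquad\text{so that}\quad\psi=14+\tfrac52\xi^2+\xi^3.
\]
Then
\begin{align*}
 E={}&\tfrac{21}2+20\xi^2+\tfrac32\xi^3+\tfrac{19}5\xi^4+2\xi^5
 +\tfrac1{20}\xi^6\\
 &-\tfrac1{40}\bigl(20+\tfrac{29}2\xi^2+\xi^3\bigr)^2
 -\tfrac14\bigl(\tfrac54+\tfrac32\xi+\tfrac{21}{10}\xi^2\bigr)^2,
\end{align*}
and hence
\begin{align*}
 16000E={}&400\xi^6+20400\xi^5-40940\xi^4-17200\xi^3
 +58000\xi^2-15000\xi+1750\\
 ={}&(7\xi-10)^2(8\xi^4+435\xi^3+390\xi^2-130\xi+15)\\
 &+8\xi^6+205\xi^5+50\xi^4+270\xi^3+65\xi^2+100\xi+250.
\end{align*}
The quadratic $390\xi^2-130\xi+15$ has discriminant $-6500$. Thus $E>0$ on
$[0,\infty)$.

\medskip
\noindent\textbullet\ The case $n\ge5$.

Let $d=(\sqrt{n+2}-1)^{-1}$, so that $p\chi_n=1+2d=(n+1)d^2$. Put
$\theta=\frac12+d$ and $a_n=\chi_n/p$, and take
$\phi=\kappa\theta+a_n\xi^n$ with $\kappa$ to be fixed. In terms of
$K=\xi^2$,
\[
 E=a_nK^p(K-2d)+\kappa Q(K),
\]
where
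\[
 Q(K)=\frac\theta2+(n+1)\theta\Bigl(K+\frac12\Bigr)
 -\frac{n^2}{4\Lambda}\Bigl(\theta+K+\frac12\Bigr)^2.
\]
Since $(n+1)\Lambda=n^2+\frac2{n-1}>n^2$, we have for $K\ge0$
\[
 Q(K)>\frac\theta2-\frac{n+1}4(K-d)^2=\frac{n+1}4K(2d-K).
\]
The concave quadratic $Q$ is thus positive at $0$ and at $2d$. It can be
written as $Q=b(K_1-K)(K+K_2)$ with $b>0$, $K_1>2d$ and $K_2>0$. Define
$\kappa$ by $\kappa b(K_1+K_2)=a_nK_1^p$. Then
\[
 E=a_n(K_1-2d)K^p+(K-K_1)\bigl(a_nK^p-\kappa b(K+K_2)\bigr).
\]
The second term is nonnegative because $K^p/(K+K_2)$ is increasing, and it
is positive at $K=0$. The first term is positive for $K>0$. Thus $E>0$ on
$[0,\infty)$, and its leading term is $a_n\xi^{n+2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ineq}]
Take $\phi,\kappa,\eta,\delta$ and $\chi_n^*$ from Lemma~\ref{lem:poly},
and let $F$ have the same coefficients as $\phi$. Young's inequality and
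\eqref{basic} give
\[
 (\chi_n^*u^{p-1}+F_u)\nabla u\cdot\nabla\log v
 \le u^{p-2}|\nabla u|^2
 +\frac{g^2u^{2-p}(\chi_n^*u^{p-1}+F_u)^2}{4v}.
\]
We integrate this inequality and add \eqref{mult} and $\kappa$ times
\eqref{boch}. The integrals of $F_u\nabla u\cdot\nabla\log v$ cancel.
Since $|F|+|G|\le C(u^p+g^n)$, we find
\begin{equation}\label{sum}
 \chi_n^*\io u^{p-1}\nabla u\cdot\nabla\log v+\io\frac{\mathcal E}v
 \le\io u^{p-2}|\nabla u|^2+C\io(u^p+g^n+v^p),
\end{equation}
where
\begin{align*}
 \mathcal E={}&(u+g^2)F+SG
 +\kappa(\Lambda-\eta)g^{n-2}h^2-(G+n\kappa g^{n-2}S)h\\
 &-\kappa\eta g^{n-2}S^2-\tfrac14g^2u^{2-p}(\chi_n^*u^{p-1}+F_u)^2.
\end{align*}

Where $g=0$, we have $\mathcal E=a_nu^{p+1}>0$. Where $g>0$, put
$\xi=\sqrt u/g$. Then
\[
 F=g^n\phi(\xi),\qquad G=g^n\psi(\xi),\qquad
 F_u=g^{n-2}\frac{\phi'(\xi)}{2\xi},\qquad
 S=g^2\bigl(\xi^2+\tfrac12\bigr).
\]
Minimizing over $h$ and comparing with \eqref{E} gives
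$\mathcal E\ge g^{n+2}E_{\chi_n^*,\eta}(\xi)$. Hence
$\mathcal E\ge\delta g^{n+2}$ throughout $\Om$.

Finally, Young's inequality gives $Cg^n\le\delta g^{n+2}/v+C'v^p$, and
$\io v^p\le\io u^p$ by Lemma~\ref{lem:ell}. Therefore \eqref{sum} implies
\eqref{ineq}.
\end{proof}

The exponent $p=n/2$ is critical for the scaling of the problem. To pass
to higher norms we also use the dissipation.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $\chi<\chi_n^*$. Multiplying \eqref{ineq} by $\chi/\chi_n^*$ and using
\eqref{energy}, we obtain
\[
 \frac{\dd}{\dd t}\io u^p+c\|u^{p/2}\|_{W^{1,2}}^2\le C\io u^p.
\]
By Lemma~\ref{lem:sob} and ODE comparison, $\io u^p$ is bounded on
$(0,\Tmax)$. The Gagliardo--Nirenberg inequality gives
\[
 \io u^{p+1}\le C\|u^{p/2}\|_{W^{1,2}}^2\Bigl(\io u^p\Bigr)^{2/n}.
\]
Integrating the differential inequality, we conclude that
\begin{equation}\label{st}
 \int_I\io u^{p+1}\le C
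 \qquad\text{for every interval }I\subset(0,\Tmax)\text{ with }|I|\le1.
\end{equation}

Now fix $q>1$, and let $\zeta=u^{q/2}$ and $y=\io u^q$. Since $v\ge c\mu$,
testing the first equation with $u^{q-1}$ yields
\[
 y'+c\io|\nabla\zeta|^2\le C\io\zeta^2|\nabla v|^2.
\]
Let $\ell=n(n+2)/(n-2)$. This is the Sobolev exponent of $W^{1,p+1}$, so
$\|\nabla v\|_{L^\ell}\le C\|u\|_{L^{p+1}}$. Note also that
$2/(1-n/\ell)=p+1$. By the H\"older, Gagliardo--Nirenberg and Young
inequalities, for every $\varepsilon>0$,
\[
 \io\zeta^2|\nabla v|^2
 \le C\|\nabla v\|_{L^\ell}^2\|\zeta\|_{W^{1,2}}^{2n/\ell}
 \|\zeta\|_{L^2}^{2-2n/\ell}
 \le\varepsilon\|\zeta\|_{W^{1,2}}^2+C_\varepsilon\,y\io u^{p+1}.
\]
For small $\varepsilon$, Lemma~\ref{lem:sob} then gives
\[
 y'+cy^{1+\gamma}\le\beta(t)y,\qquad
 \beta(t)=C\Bigl(1+\io u^{p+1}\Bigr).
\]
Thus $Y=y^{-\gamma}$ satisfies $Y'+\gamma\beta Y\ge c\gamma$. We integrate
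over $(\max\{t-1,0\},t)$ and use \eqref{st}. This gives $Y(t)\ge c\,Y(0)$
for $t\le1$ and $Y(t)\ge c$ for $t>1$. Hence $y$ is bounded on
$(0,\Tmax)$, and Lemma~\ref{lem:moser} completes the proof.
\end{proof}

\section{The quasilinear system for $m>m_*$: Global boundedness}
\label{sec:bdd}

Above the critical exponent the size of the constants is irrelevant, and
the classical multiplier suffices.

\begin{lemma}\label{lem:hardy}
In the setting of Lemma~\ref{lem:ell}, every $\zeta\in C^1(\overline\Om)$
satisfies
\[
 \io\zeta^2|\nabla\log v|^2\le4\io|\nabla\zeta|^2+2\io\zeta^2.
\]
\end{lemma}

\begin{proof}
Testing \eqref{ell} with $\zeta^2/v$ and using $u\ge0$ gives
\[
 \io\zeta^2|\nabla\log v|^2
 \le2\io\zeta\nabla\zeta\cdot\nabla\log v+\io\zeta^2.
\]
The claim follows from Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
The assumption means that $m>1$ and $(1-k)/(m-1)<n/(n-2)$. We may
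therefore fix $\theta>1$ and $r>n/2$ with
\[
 \theta\ge\frac{1-k}{m-1},\qquad \theta\Bigl(1-\frac1r\Bigr)<1.
\]
Let $U=1+u$, $q>m$, $P=q+m-1$ and $\rho=nP/(n-2)$. Take $q$ so large that
\[
 \rho>r\qquad\text{and}\qquad
 \lambda:=\frac{1-1/r}{1-1/\rho}<\frac1\theta.
\]
Testing the first equation with $U^{q-1}$ and using Young's inequality, we
obtain
\[
 \frac{\dd}{\dd t}\io U^q+c\io|\nabla U^{P/2}|^2
 \le C\io U^{P-2(m-1)}v^{2-2k}|\nabla\log v|^2.
\]
Since $v\ge c\mu$, for every $\varepsilon>0$,
\[
 U^{P-2(m-1)}v^{2-2k}\le CU^{P-2(m-1)}(v^\theta)^{2(m-1)}
 \le\varepsilon U^P+C_\varepsilon v^{\theta P}.
\]
For small $\varepsilon$, the contribution of the first term is absorbed by
Lemma~\ref{lem:hardy} with $\zeta=U^{P/2}$. For the second term, testing
\eqref{ell} with $v^{\theta P-1}$ gives
\[
 (\theta P-1)\io v^{\theta P}|\nabla\log v|^2
 \le\io uv^{\theta P-1}\le C\|v\|_{L^\infty}^{\theta P}.
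\]
Moreover, $\|v\|_{L^\infty}\le C\|u\|_{L^r}\le C\|U\|_{L^\rho}^\lambda$ by
Lemma~\ref{lem:ell}, interpolation and conservation of mass. Consequently,
\[
 \frac{\dd}{\dd t}\io U^q+c\|U^{P/2}\|_{W^{1,2}}^2
 \le C\io U^P+C\bigl(\|U\|_{L^\rho}^P\bigr)^{\theta\lambda}.
\]
By Lemma~\ref{lem:sob}, both terms on the right are bounded by powers of
$\|U^{P/2}\|_{W^{1,2}}^2$ with exponents less than one. As $U^P\ge U^q$,
we arrive at
\[
 \frac{\dd}{\dd t}\io U^q+c\io U^q\le C.
\]
The conclusion follows from Lemma~\ref{lem:moser}.
\end{proof}

\section{The quasilinear system for $m\le m_*$: Finite-time blow-up}
\label{sec:blow}

Let $\Om=B_R(0)$, let $0<m\le m_*$, and consider a radial solution. As in
\cite{JL}, put $s=r^n$ and
\[
 z(s,t)=n\int_0^r\rho^{n-1}u(\rho,t)\dd\rho,\qquad
 V(s,t)=n\int_0^r\rho^{n-1}v(\rho,t)\dd\rho.
\]
Both functions increase from $0$ to $M:=\mu/|B_1(0)|$. We have $z_s=u$,
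$-nr^{n-1}v_r=z-V$, and
\begin{equation}\label{z}
 z_t=n^2s^{2-\frac2n}\bigl(D(z_s)\bigr)_s-\chi nr^{n-1}z_sv^{-k}v_r,
 \qquad D(y):=\frac{(1+y)^m-1}m.
\end{equation}
We write $a=k(n-2)/n\in(0,1)$, so that $m_*=2-\frac2n-a\in[1,2)$.

Because $v_r$ may change sign, an upper bound for $v$ cannot be inserted
directly into \eqref{z}. The weighted monotonicity of
\cite[Lemma~5.2]{BLL}, which we reprove for $v$, removes this difficulty.

\begin{lemma}\label{lem:drift}
For $0<t<\Tmax$, the function $e^{-r}v(r,t)$ is nonincreasing in $r$.
Moreover, there are $C_1,C_2>0$, depending only on $n$ and $R$, such that
\begin{equation}\label{drift}
 -nr^{n-1}v^{-k}v_r\ge(C_1M)^{-k}s^a\bigl(z-C_2Ms^{1/n}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The quotient $f=v_r/v$ vanishes at $r=0$. Since $\Delta v\le v$, it
satisfies $f_r\le1-f^2-(n-1)f/r$. At a first radius where $f=1$ we would
have $f_r<0$, which is impossible. Hence $v_r\le v$.

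It follows that $v(R,t)\le e^R\min v(\cdot,t)\le e^RMR^{-n}$. Integrating
$-v_r\le M/(nr^{n-1})$ over $(r,R)$, we obtain
\[
 v\le\bar v:=C_1Mr^{2-n},\qquad V\le\frac n2C_1Mr^2,
 \qquad\text{where }C_1=1+e^RR^{-2}.
\]
As $v-v_r\ge0$ and $k\le1$,
\[
 -v^{-k}v_r=v^{-k}(v-v_r)-v^{1-k}
 \ge\bar v^{-k}(v-v_r)-\bar v^{1-k}\ge\bar v^{-k}(-v_r-\bar v).
\]
Multiplying by $nr^{n-1}$ gives \eqref{drift} with $C_2=nC_1(1+R/2)$.
\end{proof}

Next we use the logarithmic moment of \cite{BLL}, with an additional
weight that cancels the factor $s^a$ in \eqref{drift}. For
$0<s_0<\min\{M,R^n\}$, set
\[
 J(t)=\int_0^{s_0}s^{-a}\log\Bigl(1+\frac{z(s,t)}M\Bigr)\dd s.
\]

\begin{proposition}\label{prop:J}
There is $C_3=C_3(n,m)$ such that, for $0<t<\Tmax$,
\[
 J'(t)\ge\chi C_1^{-k}M^{1-k}
 \Bigl(\frac{z(s_0,t)^2}{4M^2}-C_2s_0^{1/n}\Bigr)
 -C_3M^{m-1}s_0^{m_*-m}.
\]
\end{proposition}

\begin{proof}
Multiply \eqref{z} by $s^{-a}/(M+z)$ and use \eqref{drift}. This gives
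$J'\ge I+II$, where
\[
 I=n^2\int_0^{s_0}\frac{s^{m_*}(D(z_s))_s}{M+z}\dd s,\qquad
 II=\frac\chi{(C_1M)^k}\int_0^{s_0}
 \frac{z_s(z-C_2Ms^{1/n})}{M+z}\dd s.
\]
Since $0\le z\le M$, the integral in $II$ is at least
$z(s_0,t)^2/(4M)-C_2Ms_0^{1/n}$.

In $I$ we integrate by parts and drop the nonnegative boundary term:
\[
 I\ge n^2\int_0^{s_0}\frac{s^{m_*-1}D(z_s)}{M+z}
 \Bigl(\frac{sz_s}{M+z}-m_*\Bigr)\dd s.
\]
Owing to the term created by $(M+z)^{-1}$, the integrand can be negative
only on $\Sigma=\{s\in(0,s_0):sz_s\le4M\}$. Therefore
\[
 I\ge-\frac{2n^2}M\int_\Sigma s^{m_*-1}D(z_s)\dd s.
\]
If $m\ge1$, then $D(z_s)\le z_s(1+z_s)^{m-1}\le z_s(5M/s)^{m-1}$ on
$\Sigma$. The last integral is then at most $5^{m-1}M^ms_0^{m_*-m}$. If
$m<1$, then $D(z_s)\le z_s^m/m$, and H\"older's inequality bounds the
integral by $M^ms_0^{m_*-m}/m$. The assertion follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blow}]
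Choose $s_0$ so small that $C_2s_0^{1/n}\le1/32$ and
\[
 \omega:=\frac{\chi M^{1-k}}{32C_1^k}-C_3M^{m-1}s_0^{m_*-m}>0.
\]
This is always possible when $m<m_*$. When $m=m_*$, the second condition
reads $\chi M^{2(1-k)/n}>32C_1^kC_3$, which is the largeness assumption of
the theorem.

Let $J_*=\int_0^{s_0}s^{-a}\dd s$. Because $\log2>1/2$, a smooth
nonnegative radial $u_0$ of mass $\mu$ supported in a sufficiently small
ball about the origin satisfies $J(0)>J_*/2$. By the monotonicity of $z$
in $s$,
\[
 J(t)\le J_*\frac{z(s_0,t)}M\le J_*\qquad(0\le t<\Tmax).
\]
As long as $J\ge J_*/2$, we thus have $z(s_0,t)\ge M/2$, and
Proposition~\ref{prop:J} gives $J'\ge\omega$. By continuity,
$J(t)\ge J_*/2+\omega t$ on all of $[0,\Tmax)$. Hence
$\Tmax\le J_*/(2\omega)$, and Lemma~\ref{lem:local} shows that $u$ is
unbounded as $t\nearrow\Tmax$.
\end{proof}

\end{document}
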